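\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\title[Solvability and the action principle]{Solvable Field Equations
  Coupled to Gravity. Existence of a Lagrangian and General Covariance.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\EL}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\CC}{\mathbb C}

\begin{document}
\maketitle

{\bf 1. The main theorem.}
Let $V$ be the Minkowski space of dimension $n\ge4$, with the metric $\eta$,
and let $G$ be a compact Lie group. Consider on $V$ the fields
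$\f=(h_{ab},A_a,u)$: a symmetric tensor, a covector with values in the Lie
algebra of $G$, and a multiplet of scalars and pseudoscalars on which $G$
acts orthogonally. The last two may be absent.

A \emph{local expression} is a formal sum $f=\sum f_{d,w}$, where $f_{d,w}$
is a polynomial with constant coefficients in $\f$ and its derivatives,
homogeneous of \emph{degree} $d$, each term of which contains $w$ derivatives
in all. We call $w$ the \emph{weight}. The weights may be unbounded. We put
$f_d=\sum_w f_{d,w}$ and write $O(d)$ for terms of degree $\ge d$. The word
``invariant'' will mean equivariant under $O(\eta)\times G$. A Lagrangian is
a scalar local expression $L$, and $\EL(L)=\delta L/\delta\f$ is its
variational derivative.

Put $g=\eta+h$, and let $\Delta\f$ be the linear part of the variational
derivative of
$$
 \sqrt{|g|}\,\bigl(R-\tfrac14|F|^2-\tfrac12|\nabla u|^2\bigr).
$$
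The operator $\Delta$ is self-adjoint. It is the direct sum of the linearized
Einstein operator, the Maxwell operator and the wave operator. We call a
Lagrangian $L$ \emph{covariant} if $\EL(L)=\Delta\f+O(2)$ and $L/\sqrt{|g|}$
is a formal sum of invariant polynomials in the Riemann tensor of $g$, the
curvature $F$ of $A$, the field $u$ and their covariant derivatives.

A \emph{system} is any invariant local expression $E=\Delta\f+O(2)$. We call
it \emph{solvable} if for every polynomial solution $\f_1(x)$ of
$\Delta\f_1=0$ there are polynomials $\f_2,\f_3,\dots$ such that
\begin{equation}\label{sol}
 E(\tau\f_1+\tau^2\f_2+\dots)=0
\end{equation}
as a series in $\tau$. (Each coefficient of this series is a finite sum.)
The system $E$ is \emph{equivalent} to $K(E\circ\Psi)$, where
$\Psi(\f)=\f+O(2)$ is an invariant local change of variables and the
\emph{multiplier} $K=1+O(1)$ is an invariant formal linear differential
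operator whose coefficients are local expressions. Such transformations are
invertible and preserve solvability.

For an expression $T$ with the same components as $\f$, put
\begin{equation}\label{noe}
\begin{aligned}
 N_b(T)&=T\cdot\p_b\f-\p_a\bigl(2T^{ac}g_{cb}+T^a\cdot A_b\bigr),\\
 N'(T)&=-\p_aT^a+(\text{terms bilinear in $T$ and $(A,u)$}).
\end{aligned}
\end{equation}
These are the adjoints of the Lie derivative and of the infinitesimal gauge
transformation. By Noether's second theorem, both annihilate $\EL(L)$ if $L$
is covariant. Any system annihilated by them is solvable. Indeed, the first
nonzero coefficient $J$ of $E(\tau\f_1+\dots+\tau^k\f_k)$ then satisfies
$\p_aJ^{ab}=0$ and $\p_aJ^a=0$, so $\Delta\f_{k+1}=-J$ has a polynomial
solution. The following theorem is a converse.

\begin{theorem}\label{main}
Let $E$ be a solvable system. Suppose that for some covariant Lagrangian
$L_0$ the quadratic part of $E-\EL(L_0)$ has no terms of weight $<4$.

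{\rm(a)} The system $E$ is equivalent to $\EL(L)+O(n+1)$ for a covariant
Lagrangian $L$.

{\rm(b)} If $E$ and $L_0$ have no terms of weight $>2$, then $E$ is
equivalent to $\EL(L)$ exactly. Here $L$ is covariant and has no terms of
weight $>2$, while $\Psi$ and $K$ contain no derivatives.
\end{theorem}

The hypothesis fixes only the lowest couplings. For the remaining terms we
assume no action, no gauge symmetry and no Bianchi identity. For the field
$h$ alone, the hypothesis can be replaced by the nonvanishing of one constant
(Section~2). The remainder in (a) is absent for equations whose form does not
depend on $n$ (Section~3). In general it cannot be improved (Section~4).

\begin{proof}
Write $f\approx0$ if $f$ vanishes on all polynomial solutions of
$\Delta\f=0$. Equivalently, each $f_{d,w}$ lies in the differential ideal
generated by $\Delta\f$. We work over $\CC$. In each degree and weight we deal
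with finite-dimensional representations of a reductive group. So a preimage of
a real, invariant or symmetric element can be chosen with the same properties,
and we do this without mention. For the commutative algebra used below
see~\cite{bh}.

We begin with the free field. Let $U=\CC[p]$ be the ring of differential
operators with constant coefficients, $p_a=\p_a$. Let $\cH$ be the free
$U$-module of linear differential polynomials in $\f$. Let $\Xi$ be the
analogous module for the gauge parameters $(\xi_a,\alpha)$, to which we give
weight $-1$. The substitution $\f=(\p_a\xi_b+\p_b\xi_a,\p_a\alpha,0)$ defines
a homomorphism $\gamma:\cH\to\Xi$. Its kernel $\cR$ is generated by the
components of
$$
 D\f=(\text{linearized Riemann tensor of }h,\ \p_aA_b-\p_bA_a,\ u),
$$
by the exactness of the Calabi~\cite{cal} and de~Rham complexes. Its cokernel
is $\kk=\kk_{-1}\oplus\kk_0$, where $\kk_{-1}$ is spanned by $\xi_a,\alpha$
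and the submodule $\kk_0$ is spanned by $\p_{[a}\xi_{b]}$. Denote by $\cQ$ and
$\cW$ the quotients of $\cH$ and $\cR$ by the submodule generated by
$\Delta\f$. We have the exact sequences
\begin{gather}
 0\to\cR\to\cH\to\Xi\to\kk\to0,\qquad
 0\to\cW\to\cQ\to\Xi\to\kk\to0,\label{seq}\\
 0\to\Xi\to\cH\xrightarrow{\ \Delta\ }\cH\to\cQ\to0.\label{res}
\end{gather}
The last one (in which weights are shifted) says that the linearized Bianchi
identities freely generate all relations among the free equations.

Away from $p=0$ the map $\gamma$ is onto. So there $\cR$ is locally free and
$\cQ$ is locally isomorphic to $\cW\oplus\Xi$. Since $\Box D\f\approx0$, we
have $p^2\cW=0$. By homogeneity, $\cW$ is a vector bundle on the cone
$C=\{p^2=0,\ p\ne0\}$. Its fibre $W_p$ is dual to the space of plane waves
modulo gauge, and is spanned by the components of $\f$ transverse to $p$.
By~\eqref{res}, $\cQ$ has depth $\ge n-2$ at the origin. Hence~\eqref{seq}
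gives, for the local cohomology at the origin in degrees $j<n-2$,
\begin{equation}\label{loc}
 H^j_\mm(\cQ)=0,\qquad
 H^j_\mm(\cR)\xrightarrow{\ \sim\ }H^j_\mm(\cW)=
 \begin{cases}\kk,&j=2,\\0,&j\ne2.\end{cases}
\end{equation}
In particular, each of $\cQ,\cW,\cR$ has depth $\ge n$ where $p^2\ne0$,
depth $\ge n-1$ on $C$, and depth $\ge2$ at the origin. (The zero module has
infinite depth.)

Multilinear expressions are elements of products
$M=M_1\otimes\dots\otimes M_m$ over $\CC$. Such a product is a module over
$\CC[p_1,\dots,p_m]$, where the vector $p_i$ is the ``momentum'' of the
$i$-th argument. The total derivative acts as $P=\sum p_i$. Denote by $H_q(M)$
the homology of the Koszul complex $\Lambda V\otimes M$ of the $n$ components
of $P$. Thus $H_0(M)$ is $M$ modulo total divergences.

\begin{lemma}\label{mom}
{\rm(a)} Let $M$ be a product of $m\ge2$ factors, each equal to $\cQ$, $\cW$
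or $\cR$. Then $H_q(M)$ is supported at the origin if $q\ge2$, and also if
$q=1$ and $m\ge3$.

{\rm(b)} Let $d\ge2$, and denote the momenta of $\cQ^{\otimes(d+1)}$ by
$p_0,\dots,p_d$. Suppose that elements $y_i\in H_0(\cQ^{\otimes(d+1)})$ of
weight $w$ satisfy the vector equation $p_1y_1+\dots+p_dy_d=0$. If $d\le n$
or $w<n$, then all $y_i$ vanish.
\end{lemma}

\begin{proof}
(a) Stratify the subspace $P=0$ by prescribing which momenta are non-null,
which lie on $C$, and which vanish. Let their numbers on a stratum $Y$ be
$a,b,z$, and put $s=an+b(n-1)$. If $Y$ is not the origin, then
\begin{equation}\label{dim}
 \dim Y\le s-n+e,
\end{equation}
where $e=1$ for $(a,b)=(0,2)$ and $e=0$ otherwise. For $a\ge1$ this follows by
eliminating a non-null momentum. For $a=0$, $b\le2$ it is clear. For $a=0$,
$b\ge3$ the sum map on $C^b$ is a submersion unless all the momenta are
parallel, and the parallel configurations with $P=0$ have dimension
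$n+b-3\le b(n-1)-n$.

Let $\qq$ be a prime ideal and $Z$ its variety. For a finitely generated module
$B$ and a point $x\in Z$, the Auslander--Buchsbaum formula gives
\begin{equation}\label{ab}
 \depth B_x\le\depth B_\qq+\dim Z.
\end{equation}
Suppose that $\qq$ is associated to $H_q(M)$ and that $H_j(M)_\qq=0$ for
$j>q$. Then the localized Koszul complex has nonzero local cohomology in
degree $-q$. The complex lies in degrees $\ge-n$, so
\begin{equation}\label{aus}
 \depth M_\qq\le n-q.
\end{equation}

Take the largest $q$ for which $H_q(M)$ is not supported at the origin. Let
$Z$ be a component of its support, and let $x\ne0$ be a general point of $Z$,
lying in a stratum $Y$. Depth at closed points is additive for products over
$\CC$. Therefore \eqref{dim}--\eqref{aus} give
$$
 s+2z\le\depth M_x\le n-q+\dim Y\le s-q+e.
$$
Thus $q+2z\le e\le1$. If $m\ge3$, then $e=1$ would force $z\ge1$, so $q=0$.

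(b) Now $m=d+1\ge3$ and $M=\cQ^{\otimes m}$. The depth of $M$ at the origin is
at least $m(n-2)>n$. By (a) and~\eqref{aus}, $H_q(M)=0$ for all $q>0$. So $P$
is a regular sequence, and the module $B=H_0(M)$ satisfies
\begin{equation}\label{dep}
 \depth B_x\ge s+z(n-2)-n,\qquad x\in Y.
\end{equation}

Let $\tilde Y$ consist of the pairs formed by a point of $Y$ and a hyperplane
containing all its momenta. We claim that
\begin{equation}\label{inc}
 \dim\tilde Y\le a(n-1)+b(n-2)+z(n-3)=s+z(n-2)-m.
\end{equation}
The hyperplanes form a family of dimension $n-1$, and the null vectors in each
of them form a cone of dimension $n-2$. For $a\ge1$ we get~\eqref{inc} by
eliminating a non-null momentum. Let $a=0$. For $b=0$ and $b=2$ the dimensions
are $n-1$ and $2n-3$, and~\eqref{inc} holds because $z\ge3-b$ and $n\ge4$.
The case $b=1$ is empty.

For $b\ge3$, let $X_b$ be the variety of all hyperplanes $H$ together with $b$
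null vectors in $H$, possibly zero, whose sum is zero. It suffices to prove
$\dim X_b\le b(n-2)$. The parts of $X_3$ on which the vectors have rank
$2,1,0$ are of dimension at most $(2n-3)+(n-3)$, $n+(n-2)$ and $n-1$,
respectively. Each of these numbers is $\le3(n-2)$. For $b>3$, every component
of $X_b$ is stable under dilations, so it contains a point $(H,0)$. Choose a
$2$-plane that meets $H$ in a non-null line. Near $(H,0)$, the $n-2$ equations
that put the last vector in this plane force it to vanish. Hence
$\dim X_b\le\dim X_{b-1}+n-2$, and~\eqref{inc} is proved.

Let $I$ be the ideal of maximal minors of the $n\times d$ matrix
$(p_1,\dots,p_d)$, and let $\qq\supset I$ lie in the support of $B$. Over each
point of its variety $Z$, the hyperplanes containing the momenta form a
nonempty family of dimension $\ge\max(n-d,0)$. So
$\dim Z\le\dim\tilde Y-\max(n-d,0)$, where $Y$ contains the general point of
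$Z$. Together with \eqref{ab}, \eqref{dep} and~\eqref{inc}, this yields
$$
 \depth B_\qq\ge m-n+\max(n-d,0)=\max(1,d-n+1).
$$
The grade of $I$ on $B$ is therefore at least $\max(1,d-n+1)$.

If $d\le n$, then $Iy_i=0$ by Cramer's rule, so $y_i=0$. If $d>n$, we use the
theorem of Buchsbaum and Rim~\cite{br}: when the ideal of maximal minors has
grade $\ge d-n+1$ on $B$, the kernel of the map $B^d\to B^n$ is generated by
the Cramer relations among $n+1$ columns, with coefficients in $B$. Hence
$y_i\in IB$, and $IB$ has no nonzero elements of weight $<n$.
\end{proof}

If $\mathcal F$ is a free $U$-module, then $H_q(\mathcal F\otimes M)=0$ for
$q>0$, and integration by parts identifies $H_0(\mathcal F\otimes M)$ with a
direct sum of copies of $M$. So an element of $H_0(\cH\otimes M)$ is uniquely
written as $\f_0\cdot T$, where the \emph{source} $T$ has components in $M$.
It is killed by $\gamma$ exactly when $\p_aT^{ab}=0$ and $\p_aT^a=0$; then we
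call $T$ \emph{conserved}. It comes from $H_0(\cR\otimes M)$ exactly when
$T=D^*\Pi$ for some $\Pi$ with components in $M$; then we call $T$
\emph{trivial}. By~\eqref{seq},
\begin{equation}\label{cons}
 \{\text{conserved sources}\}/\{\text{trivial sources}\}=H_1(\kk\otimes M).
\end{equation}

Recall the theorem of Lovelock~\cite{lov}. A natural symmetric
divergence-free $2$-tensor that depends on the $2$-jet of the metric is, after
multiplication by $\sqrt{|g|}$, a linear combination of the expressions
$\EL(\lambda_j)$, where
$$
 \lambda_j=\sqrt{|g|}\;R^{[a_1a_2}{}_{a_1a_2}\cdots
 R^{a_{2j-1}a_{2j}]}{}_{a_{2j-1}a_{2j}}.
$$
The expression $\EL(\lambda_j)$ is homogeneous of degree $j$ in the Riemann
tensor.

\begin{lemma}\label{src}
Let $M$ be a product of $d\ge2$ factors, each equal to $\cQ$ or $\cW$. Let
$T$ be an invariant conserved source of weight $w$ with components in $M$. If
$d=2$, assume $w\ge4$. If some factor is $\cQ$, then $T$ is trivial. If
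$M=\cW^{\otimes d}$ and $T$ is symmetric in its $d$ arguments, then $T$ is
the sum of a trivial source and a multiple of $\EL(\lambda_d)_d$.
\end{lemma}

\begin{proof}
First we show that the class $t\in H_1(\kk\otimes M)$ of $T$ is supported at
the origin. The derivatives act by zero on $\kk_0$ and on $\kk/\kk_0$. By
Lemma~\ref{mom}(a), $H_q(\kk\otimes M)$ is supported at the origin for
$q\ge2$, and also for $q=1$ if $d\ge3$.

For $d=2$ we have, away from the origin, the exact sequence
\begin{equation}\label{two}
 0\to\kk_0\otimes H_1(M)\to H_1(\kk\otimes M)\to\kk_{-1}\otimes H_1(M).
\end{equation}
Here $H_1(M)=\Tor_1^U(M_1,M_2)$, with the sign of the second momentum
reversed. Free summands do not contribute to it. So it is a vector bundle on
$\{(p,-p):p\in C\}$, whose fibre is the tensor product of $W_p$, $W_{-p}$ and
the conormal line of $C$, generated by $p^2$. Compose the dilation by $c$ with
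a boost that returns $p$ to its place. This transformation multiplies an
invariant element of weight $w$ by $c^w$. It acts trivially on $W_{\pm p}$, by
$c^2$ on the conormal line, and by powers $c^j$ with $j\le1$ on $\kk$. Hence
the outer terms of~\eqref{two} have no nonzero invariant sections of weight
$\ge4$, and $t$ vanishes away from the origin.

Since $H_q(\kk\otimes M)$ has finite length for $q\ge2$, we have
\begin{equation}\label{tors}
 H^0_\mm\bigl(H_1(\kk\otimes M)\bigr)=
 H^{-1}_\mm(\Lambda V\otimes\kk\otimes M).
\end{equation}
The same holds for $M=\cR^{\otimes d}$. The right side is computed by a
spectral sequence with the terms $\Lambda^iV\otimes\kk\otimes H^j_\mm(M)$ in
degree $j-i$. Only the rows $j<n$ contain terms of negative degree. By the
K\"unneth formula, $H^j_\mm(M)$ is the sum of the products of the
$H^{j_i}_\mm(M_i)$ with $\sum j_i=j$. In a nonzero product all $j_i\ge2$, so
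for $j<n$ all $j_i<n-2$, and~\eqref{loc} applies. If some factor is $\cQ$, all
these rows vanish. Then~\eqref{tors} is zero and $t=0$.

If $M=\cW^{\otimes d}$, only the row $j=2d$ can remain. Then~\eqref{tors} is a
subquotient of $\Lambda^{2d+1}V\otimes\kk^{\otimes(d+1)}$, and the map
$\cR^{\otimes d}\to\cW^{\otimes d}$ induces an isomorphism on it. An invariant
tensor is a combination of products of $\eta$. Each of the $2d+1$ skew indices
must be paired with an index of $\kk^{\otimes(d+1)}$, which has at most $2d+2$
indices. By parity it has exactly $2d+1$. So one factor is $\xi_a$ and the
others are $\p_{[a}\xi_{b]}$. If $t\ne0$, it follows that $t$ involves only
the field $h$ and has weight $2d$.

Thus $t$ is represented by an identically conserved invariant polynomial
$T^{ab}$ of degree $d$ in the linearized Riemann tensor, without its
derivatives. Substitute the true Riemann tensor into this polynomial. The
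result is divergence-free, because the true tensor and its first covariant
derivative obey the same linear identities as their linearizations. It remains
to apply Lovelock's theorem.
\end{proof}

Suppose that an invariant source $f$ of degree $d\ge2$ satisfies $f\approx0$.
Then $f=K'(\Delta\f)$ for an operator $K'$ with coefficients of degree $d-1$,
and $(1-K')E=E-f+O(d+1)$. Likewise, if $\psi$ has degree $d$, the substitution
$\f\mapsto\f-\psi$ turns $E$ into $E-\Delta\psi+O(d+1)$. So terms of these
two kinds can be removed by an equivalence.

\begin{lemma}\label{step}
Let $E=\EL(L)+T$ be solvable, where $L$ is covariant and $T=O(d)$, $d\ge2$.
Assume that $d\le n$ or that all weights in $T_d$ are $<n$. If $d=2$, assume
also that all weights in $T_2$ are $\ge4$. Then
\begin{equation}\label{goal}
 T_d\approx\EL(L')_d+\Delta\psi,
\end{equation}
where $L+L'$ is covariant, $\EL(L')=O(d)$, and $\psi$ is invariant of degree
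$d$.
\end{lemma}

\begin{proof}
\emph{Step 1.} The operators~\eqref{noe} are linear in $T$ and annihilate
$\EL(L)$. Hence $N_b(T)$ and $N'(T)$ vanish on every solution~\eqref{sol}. The
coefficient of $\tau^d$ gives $\p_aT^{ab}_d\approx0$ and $\p_aT^a_d\approx0$.
Polarize $T_d$ and apply Lemma~\ref{src} with $M=\cQ^{\otimes d}$, weight by
weight. We obtain $T_d\approx D^*\Pi$. After applying a multiplier, which does
not affect~\eqref{goal}, we may assume that $T_d=D^*\Pi$. Then
$\p_aT^{ab}_d=0$ identically.

\emph{Step 2.} Now $N_b(T)=O(d+1)$. By~\eqref{noe}, its part of degree $d+1$
is $T_d\cdot\p_b\f$ plus a total divergence. This part is $\approx0$, again by
solvability. Let $v_i\in H_0(\cQ^{\otimes(d+1)})$ be the class of
$$
 \f_i\cdot T_d(\f_0,\dots,\widehat{\f_i},\dots,\f_d),
$$
where $\f_0,\dots,\f_d$ now denote independent arguments. Polarization gives
\begin{equation}\label{key}
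 p_0v_0+p_1v_1+\dots+p_dv_d=0.
\end{equation}
Since $\sum p_i$ acts by zero, we get $\sum_{i\ge1}p_i(v_i-v_0)=0$. By
Lemma~\ref{mom}(b), all the $v_i$ coincide. Their common value $v$ is
symmetric in all $d+1$ arguments.

\emph{Step 3.} We make $v$ gauge invariant in one argument after another. Let
$M=\cW^{\otimes j}\otimes\cQ^{\otimes(d-j)}$, and suppose that $v$ has a
preimage in $H_0(\cQ\otimes M)$. This is true for $j=0$. Lift the preimage to
a source in $H_0(\cH\otimes M)$. This source is conserved, because $T_d$ is
conserved and $H_0(\Xi\otimes M)$ embeds into
$H_0(\Xi\otimes\cQ^{\otimes d})$. If $j<d$, it is trivial by Lemma~\ref{src},
so $v$ has a preimage in $H_0(\cW\otimes M)$. A permutation of the factors
does not change $v$, and we may pass from $j$ to $j+1$.

For $j=d$ we symmetrize the source in its $d$ arguments and apply the last
assertion of Lemma~\ref{src}. We find that $v$ is the sum of the class of
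$c\,\f_0\cdot\EL(\lambda_d)_d$, with a constant $c$, and the class of some
$\ell\in\cR^{\otimes(d+1)}$. For any symmetric $(d+1)$-linear expression
$\mu$, regarded as a Lagrangian, we have modulo divergences
\begin{equation}\label{eul}
 \f_0\cdot\EL(\mu)(\f_1,\dots,\f_d)=(d+1)\,\mu(\f_0,\dots,\f_d).
\end{equation}
So the Lovelock term is symmetric, and $\ell$ may be taken symmetric too.

Thus $\ell$ is an invariant polynomial in $D\f$ and its derivatives, in each
weight. Replace these by the Riemann tensor, $F$, $u$ and their symmetrized
covariant derivatives, and replace $\eta$ by $g$. Call the result $\hat\ell$,
and put
$$
 L'=c\,\lambda_d+\frac1{d+1}\sqrt{|g|}\,\hat\ell.
$$
Then $\EL(L')=O(d)$. By~\eqref{eul}, the element
$\f_0\cdot(T_d-\EL(L')_d)$ of $H_0(\cH\otimes\cQ^{\otimes d})$ maps to zero
in $H_0(\cQ^{\otimes(d+1)})$. Since $H_0$ is right exact, this element is of
the form $\Delta\f_0\cdot\psi=\f_0\cdot\Delta\psi$. This is~\eqref{goal}.
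\end{proof}

By Lemma~\ref{step} and the remark before it, $\EL(L)+T$ is equivalent to
$\EL(L+L')+O(d+1)$. Starting from $L_0$ and taking $d=2,\dots,n$, we obtain
(a).

In case (b), $T_2=0$ and all weights are $\le2<n$. The relation~\eqref{goal}
is obtained weight by weight. As $\Delta$ has weight $2$, the expressions
$\psi$ and $K'$ contain no derivatives. The Lovelock term, of weight $2d$, is
absent, and the passage from $\ell$ to $\hat\ell$ does not raise the weight.
So all weights remain $\le2$, and Lemma~\ref{step} applies for every $d$. The
successive corrections have increasing degrees, so the process converges.
\end{proof}

{\bf 2. Application to the field of spin two.}
Let $\f=h$ and $L_0=\sqrt{|g|}\,R$. On a transverse traceless wave
$h=e\cos(p\cdot x)$, $p^2=0$, the mean value of $\EL(L_0)_2$ is a nonzero
constant times $e_{cd}e^{cd}\,p^ap^b$. This is the energy-momentum of the
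wave~\cite{isa}. We shall assume about $E$ only that waves produce a nonzero
mean source.

\begin{theorem}\label{spin}
Let $E$ be any solvable system for the field $h$. There is a constant $\kappa$
such that, on all these waves, the mean value of $E_{2,2}$ is $\kappa$ times
that of $\EL(L_0)_2$. Suppose that $\kappa\ne0$. Then the rescaled system
$\kappa E(h/\kappa)$ is equivalent to $\EL(L)+O(n+1)$ for a covariant
Lagrangian $L$. If $E$ has no terms of weight $>2$, then the rescaled system
is equivalent to the Einstein equations, exactly.
\end{theorem}

\begin{proof}
We claim that the invariants of $H_1(\kk\otimes\cQ^{\otimes2})$, in all
weights together, form a space of dimension $\le1$. The group~\eqref{tors}
vanishes for this module. By~\eqref{two}, it suffices to count the vectors in
$(V\oplus\Lambda^2V)\otimes W_p\otimes W_{-p}$ fixed by the stabilizer of $p$
in the complex orthogonal group. The null rotations act trivially on
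$W_{\pm p}$, and their fixed vectors in $V\oplus\Lambda^2V$ form
$\CC p\oplus(p\wedge p^\perp)$. The second summand is excluded by the element
$-1\in O(n-2)$. The first gives one invariant, since $W_p$ is an irreducible
self-dual representation of $O(n-2)$. This proves the claim.

By the coefficient of $\tau^2$ in~\eqref{sol}, both $E_2$ and $\EL(L_0)_2$
are conserved on the free solutions. A trivial source is a total derivative
and has mean value zero. Hence the class of $\EL(L_0)_2$ in~\eqref{cons} is
nonzero and spans the invariants. It follows that
$E_2\approx\kappa\,\EL(L_0)_2+D^*\Pi$, which gives the first assertion. After
the rescaling we have $\kappa=1$, and $T=E-\EL(L_0)$ satisfies
$T_2\approx D^*\Pi$. So Steps~1 and~2 of Lemma~\ref{step} go through for
$d=2$ and give a symmetric element $v$.

All weights in $v$ are even and $\ge2$. The part of weight $2$ is a multiple
of $R^{acbd}(h_0)\,h_{1ab}\,h_{2cd}$, where $R(h_0)$ is the linearized Riemann
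tensor, because the other contractions contain the Ricci tensor. By symmetry
this part is killed by $\gamma$ in the argument $h_1$. If the multiple were
nonzero, we should have $R^{acbd}(h_0)\,\p_ah_{2cd}\approx0$. This is false,
since every $h_2$ linear in $x$ is a free solution. Thus all weights in $v$
are $\ge4$. Step~3 now applies, and~\eqref{goal} holds for $d=2$.

The induction continues as in Theorem~\ref{main}. For the last assertion, note
that no correction $L'$ of weight $\le2$ can be formed from the Riemann tensor
in degree $\ge2$, so $L=L_0$.
\end{proof}

For $\kappa=0$ solvability is a much weaker condition: the system
$\Delta h+D^*\Pi(h)$ is solvable for every invariant $\Pi=O(2)$.

{\bf 3. Equations independent of the dimension.}
Suppose there are no pseudoscalars. By a \emph{formula} we mean a formal sum
of contraction schemes of $\eta$ and the derivatives of $\f$, invariant under
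$G$, with coefficients in the ring $\mathcal O=\mathbb R[\nu,(\nu-2)^{-1}]$.
The trace $\eta^a_a$ is replaced by $\nu$ whenever it appears. Putting
$\nu=n$, we obtain from a formula a local expression in each dimension. An
example is the Einstein tensor plus any series of contractions of the
curvature and its covariant derivatives.

\begin{theorem}\label{stable}
Let $E$ and $L_0$ be formulas. Suppose that for infinitely many $n$ they
satisfy the hypotheses of Theorem~\ref{main}, or those of Theorem~\ref{spin}
with $\kappa=1$. Then there are formulas $\Psi$, $K$ and $L$, with $L$
covariant, such that
$$
 K(E\circ\Psi)=\EL(L)
$$
in all degrees and weights and in every dimension $n\ge4$.
\end{theorem}

\begin{proof}
Fix $d\ge2$ and $w$. Let $\mathsf F$ be the finite-dimensional real space of
sources of degree $d$ and weight $w$ given by formulas with constant
coefficients. By Weyl's two main theorems on orthogonal invariants, for large
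$n$ it is identified with the space of invariant sources of this degree and
weight. Let $\mathsf B\subset\mathsf F$ be the sum of three subspaces: the
expressions $\EL(L')_d$, with $L'$ as in Step~3; the expressions
$\Delta\psi$; and the expressions $\approx0$. We claim that $\mathsf B$ is the
same for all large $n$, and that each of its elements can be written as
\begin{equation}\label{form}
 \EL(L')_d+\Delta\psi+K'(\Delta\f)
\end{equation}
with formulas $L',\psi,K'$.

In the first subspace no trace of $\eta$ arises. In the second it arises only
from the schemes $\psi_{ab}=\eta_{ab}f$, and then $\Delta\psi$ is $\nu-2$
times a formula with constant coefficients. The third subspace is spanned by
the contractions that contain a derivative, of order $\ge0$, of the linearized
Ricci tensor, of the Maxwell expression, or of $\Box u$. These are formulas
with constant coefficients, and over $\mathcal O$ the linearized Ricci tensor
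is expressed through $\Delta\f$. This proves the claim.

Suppose that $E$ has been transformed by formulas into $\EL(L)+T$ with
$T=O(d)$. For infinitely many $n\ge d$ we have~\eqref{goal}, so
$T_{d,w}\in\mathcal O\otimes\mathsf F$ takes its value in $\mathsf B$ for
infinitely many $\nu$. Hence $T_{d,w}\in\mathcal O\otimes\mathsf B$. Thus
$T_d$ has the form~\eqref{form}, and we pass from $d$ to $d+1$ by formulas.
Induction on $d$ completes the proof.
\end{proof}

{\bf 4. Sharpness of the bound.}
Let $G$ be trivial. Take $n+1$ scalars $u^0,\dots,u^n$ and a pseudoscalar
$u^{n+1}$, and let $L_0=\sqrt{|g|}\,(R-\frac12|\nabla u|^2)$. Let $T$ be the
source whose components along $u^0,\dots,u^n$ are
$$
 T^{(i)}=(-1)^i\,u^{n+1}\,
 \frac{\p(u^0,\dots,\widehat{u^i},\dots,u^n)}{\p(x^1,\dots,x^n)},
$$
the other components being zero. It has degree $n+1$ and weight $n$, the
smallest values not covered by Lemma~\ref{step}.

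\begin{theorem}\label{sharp}
The system $E=\EL(L_0)+T$ is solvable. It is not equivalent to
$\EL(L)+O(n+2)$ for any Lagrangian $L$, covariant or not.
\end{theorem}

\begin{proof}
The expression $N_b(T)=T\cdot\p_b\f$ is a determinant with two equal rows. So
$N_b(E)=0$, and $E$ is solvable.

Suppose that such an equivalence exists. A change of variables in a
Lagrangian alters its variational derivative by the same substitution and a
multiplier. Hence $KE=\EL(L)+O(n+2)$ for some $K$ and $L$.

Choose a basis $p_1,\dots,p_n$ of future-pointing null vectors. Its sum $Q$ is
timelike. Choose null vectors $p_0,p_{n+1}$ with $p_0+p_{n+1}=-Q$; the
possible $p_0$ form a sphere. Put $p_I=\sum_{i\in I}p_i$. For a general $p_0$
we have $p_I^2\ne0$ whenever $2\le|I|\le n$. Indeed, if $I$ contains both or
neither of $0$ and $n+1$, then $p_I$ is timelike. Otherwise $p_I^2$ is a
nonconstant affine function on the sphere.

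Take commuting parameters $\tau_0,\dots,\tau_{n+1}$ with $\tau_i^2=0$, and put
$$
 \f=\sum_{1\le|I|\le n}\tau_I\,\f_I\,e^{\varepsilon p_I\cdot x},
 \qquad\tau_I=\prod_{i\in I}\tau_i.
$$
The parameter $\varepsilon$ is formal, so that expressions of unbounded weight
can be evaluated on $\f$. Let $\f_{\{i\}}$ be the unit vector along $u^i$.
Choose the other constants $\f_I$ successively so that $\EL(L_0)(\f)$ contains
no $\tau_I$ with $|I|\le n$. This is possible: $\EL(L_0)$ is homogeneous of
weight $2$, the source at each step is conserved by~\eqref{noe}, and the
symbol of $\Delta$ at a non-null momentum maps onto the conserved sources.

Then $E(\f)$ contains only the $\tau_I$ with $|I|\ge n+1$. Therefore, for
$L''=L-L_0$, we have $\EL(L'')(\f)=T(\f)$ modulo the top monomial
$\tau_0\cdots\tau_{n+1}$. The top coefficient of any local expression does not
depend on $x$, so it vanishes for a divergence. Apply the derivation
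$\theta_i=\tau_i\,\p/\p\tau_i$ to $L''(\f)$. It leaves the top coefficient
unchanged, so this coefficient equals the top coefficient of
$T(\f)\cdot\theta_i\f$, for every $i$. But the latter is
$\varepsilon^n\det(p_1,\dots,p_n)\ne0$ for $i=0$, and zero for $i=n+1$. This
is a contradiction.
\end{proof}

{\bf 5. Application to the inverse problem.}
Voronov~\cite{vor} tests whether a source $T$ is a variational derivative by
means of the Lagrangian $\dot\f\cdot T$, in which the dot refers to one
additional independent variable. For a homogeneous $T$ the polarization of
this Lagrangian is $\sum\omega_iv_i$, where the $\omega_i$ are the momenta in
the new direction. It is a divergence exactly when the $v_i$ coincide.
Equation~\eqref{key} shows that the coupling to gravity imposes the same
relation, on the free solutions, in each of the $n$ existing directions.
Lemma~\ref{mom}(b) tells when these can replace the additional one. Voronov's
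test, like the Helmholtz conditions, concerns the equations as they are
written. Theorems~\ref{main}--\ref{stable} concern the multiplier problem, in
which the equations may first be recombined.

Takens~\cite{tak} asked whether symmetries, together with the corresponding
conservation laws, force a system to be variational. For natural
divergence-free tensors of a metric this was proved in order two by
Lovelock~\cite{lov} and Takens, and in order three by Anderson and
Pohjanpelto~\cite{ap12}. See~\cite{dp} for a survey and~\cite{des22} for a
heuristic discussion of higher orders. These works assume both covariance and
identical conservation. The closest predecessor of Step~2 is the theorem of
Anderson and Pohjanpelto~\cite{ap95} on translation invariant polynomial
sources of degree $\le n$ with the corresponding conservation laws. The bound
$n$ on the degree, which is sharp in that setting too, is theirs. The
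resolution of~\eqref{key} is also akin to Weinberg's derivation of the
equivalence principle~\cite{wei}. Here the conservation laws have to be deduced
from solvability. They hold only modulo the free equations, and gauge
invariance is a part of the conclusion.

The classical derivations of general relativity from a field of spin two, by
Kraichnan~\cite{kra}, Feynman~\cite{fey}, Deser~\cite{des70} and
Wald~\cite{wal}, assume an action. So does the cohomological theorem
of~\cite{bdgh}. Our condition of solvability is the consistency requirement
from which Wald starts. Theorem~\ref{spin} shows that the assumption of an
action can be dropped. Lemma~\ref{src} and Step~3 are close to the known
descriptions of gauge invariant vertices in~\cite{bbh,bdgh}.

A general procedure for constructing interactions without a Lagrangian is given
in~\cite{kls}. In three dimensions there are gravitational equations whose
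divergence vanishes only on their solutions, and the question of their
analogues in higher dimensions is raised in~\cite{bmrt}. By
Theorem~\ref{stable}, a solvable perturbation of the Einstein equations by
terms at least quadratic in the curvature, if written independently of the
dimension, is always equivalent to a Lagrangian one. The expansion used in
Section~4 is the ``perturbiner'' of~\cite{rs}. It was applied to
non-Lagrangian equations in~\cite{cj}.

All our statements concern formal series near flat space, for massless fields
of spins $0$, $1$ and $2$. The argument uses the free theory through the
sequences \eqref{seq}, \eqref{res} and the grading by weight. Masses and a
cosmological constant destroy this grading. We have not treated them, nor the
case of odd fields.

\begin{thebibliography}{99}
\bibitem{ap95} I.~M.~Anderson, J.~Pohjanpelto, \emph{Variational principles
for differential equations with symmetries and conservation laws. II.
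Polynomial differential equations}, Math. Ann. {\bf301} (1995), 627--653.
\bibitem{ap12} I.~M.~Anderson, J.~Pohjanpelto, \emph{Variational principles
for natural divergence-free tensors in metric field theories}, J. Geom. Phys.
{\bf62} (2012), 2376--2388.
\bibitem{bbh} G.~Barnich, F.~Brandt, M.~Henneaux, \emph{Local BRST cohomology
in Einstein--Yang--Mills theory}, Nucl. Phys. B {\bf455} (1995), 357--408.
\bibitem{bmrt} E.~Bergshoeff, W.~Merbis, A.~J.~Routh, P.~K.~Townsend,
\emph{The third way to 3D gravity}, arXiv:1506.05949.
\bibitem{bdgh} N.~Boulanger, T.~Damour, L.~Gualtieri, M.~Henneaux,
\emph{Inconsistency of interacting, multi-graviton theories}, Nucl. Phys. B
{\bf597} (2001), 127--171.
\bibitem{bh} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge
Univ. Press, 1993.
\bibitem{br} D.~A.~Buchsbaum, D.~S.~Rim, \emph{A generalized Koszul complex.
II. Depth and multiplicity}, Trans. Amer. Math. Soc. {\bf111} (1964),
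197--224.
\bibitem{cal} E.~Calabi, \emph{On compact Riemannian manifolds with constant
curvature. I}, Proc. Sympos. Pure Math. {\bf3} (1961), 155--180.
\bibitem{cj} S.~Chakrabarti, R.~Lipinski Jusinskas, \emph{Perturbative
unitarity calls for an action}, arXiv preprint, 2024.
\bibitem{des70} S.~Deser, \emph{Self-interaction and gauge invariance}, Gen.
Rel. Grav. {\bf1} (1970), 9--18.
\bibitem{des22} S.~Deser, \emph{All identically conserved gravitational
tensors are metric variations of invariant actions}, arXiv:2208.06731.
\bibitem{dp} S.~Deser, Y.~Pang, \emph{Are all identically conserved geometric
tensors metric variations of actions? A status report}, arXiv:1811.03124.
\bibitem{fey} R.~P.~Feynman, F.~B.~Morinigo, W.~G.~Wagner, \emph{Feynman
lectures on gravitation}, Addison-Wesley, 1995.
\bibitem{isa} R.~A.~Isaacson, \emph{Gravitational radiation in the limit of
high frequency. II}, Phys. Rev. {\bf166} (1968), 1272--1280.
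\bibitem{kls} D.~S.~Kaparulin, S.~L.~Lyakhovich, A.~A.~Sharapov,
\emph{Consistent interactions and involution}, arXiv:1210.6821.
\bibitem{kra} R.~H.~Kraichnan, \emph{Special-relativistic derivation of
generally covariant gravitation theory}, Phys. Rev. {\bf98} (1955),
1118--1122.
\bibitem{lov} D.~Lovelock, \emph{The Einstein tensor and its
generalizations}, J. Math. Phys. {\bf12} (1971), 498--501.
\bibitem{rs} A.~A.~Rosly, K.~G.~Selivanov, \emph{On amplitudes in self-dual
sector of Yang--Mills theory}, Phys. Lett. B {\bf399} (1997), 135--140.
\bibitem{tak} F.~Takens, \emph{Symmetries, conservation laws and variational
principles}, Lecture Notes in Math. {\bf597}, Springer, 1977, 581--603.
\bibitem{vor} Th.~Voronov, \emph{Complex generated by variational
derivatives. Lagrangian formalism of infinite order and a generalized Stokes'
formula}, arXiv:dg-ga/9711013.
\bibitem{wal} R.~M.~Wald, \emph{Spin-two fields and general covariance},
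Phys. Rev. D {\bf33} (1986), 3613--3625.
\bibitem{wei} S.~Weinberg, \emph{Photons and gravitons in $S$-matrix theory:
derivation of charge conservation and equality of gravitational and inertial
mass}, Phys. Rev. {\bf135} (1964), B1049--B1056.
\end{thebibliography}

\end{document}
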